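\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\si}{\sigma}
\newcommand{\MD}{\mathbf{M}_{\mathrm{Dol}}}
\newcommand{\RP}{\R\mathbf{P}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
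\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Homotopy groups of real loci]{Homotopy groups of real loci in moduli spaces of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\si)$ be a Klein surface of genus $g\geq2$. The connected components of the real locus $\R\MD(r,d)$ of the moduli space of semistable Higgs bundles are known to be detected by the determinant. We extend this to higher homotopy groups: when $\gcd(r,d)\geq 2^{k+5}$, each component has the homotopy $k$-type of the product of $\RP^\infty$ with a component of $\R\Pic_d(X)$. We prove that the bound has to be exponential in $k$, while a linear bound suffices for rational homology. When $X$ has real points and $r\geq4$, we compute the fundamental group of every component, for every degree $d$.
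\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Real loci and their components}
Let $X$ be a compact connected Riemann surface of genus $g\geq2$, with an anti-holomorphic involution $\si$ whose fixed set $\R X$ consists of $n\geq0$ circles. We write $\MD(r,d)$ for the moduli space of semistable Higgs bundles of rank $r$ and degree $d$, and $\NN(r,d)$ for that of semistable vector bundles. Both carry the involution $(E,\phi)\mapsto(\si^*\ov E,\si^*\ov\phi)$, whose fixed sets $\R\MD(r,d)$ and $\R\NN(r,d)$ are the subject of this paper. They map to the real Picard variety $\R\Pic_d(X)$, a union of $g$-dimensional tori \cite{GH}, by $(E,\phi)\mapsto\det E$.

\smallskip

The main theorem of Schaffhauser and Scognamiglio in \cite{SS1} says that, if $\gcd(r,d)=1$, the part of $\R\MD(r,d)$ lying over a component of $\R\Pic_d(X)$ is connected. For vector bundles this goes back to \cite{Sch}. In \cite{SS2}, the same authors prove that this part is connected or empty for all $r$ and $d$. Beyond $\pi_0$, the results we know of concern the coprime case, where the real locus is a manifold. There, low homotopy groups of $\R\NN(r,d)$ are computed in \cite{BHH,Ba1}, and the mod $2$ Betti numbers of $\R\MD(r,d)$ in \cite{Ba2}. In general the real locus is singular, and it contains sums of a real and a quaternionic bundle which admit neither structure. The problem of finding its Betti numbers is raised in \cite{SS2}.

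\subsection{Higher homotopy groups}
Our main result is that the determinant controls the higher homotopy groups as well, up to one factor $\RP^\infty$ (see Section \ref{sec:proof} for the proof).

\begin{theorem}\label{main}
Let $k\geq1$ and assume that $\gcd(r,d)\geq2^{k+5}$. Let $\mathcal T$ be a connected component of $\R\MD(r,d)$ or of $\R\NN(r,d)$, lying over the component $P$ of $\R\Pic_d(X)$. Then there is a map $\theta:\mathcal T\to\RP^\infty$ such that
$$(\det,\theta):\mathcal T\longrightarrow P\times\RP^\infty$$
induces isomorphisms on $\pi_i$ for all $i\leq k$. In particular:
\begin{enumerate}
\item $\pi_1\mathcal T\simeq\Z^g\times\Z/2$, and $\pi_i\mathcal T=0$ for $2\leq i\leq k$.
\item The mod $2$ Poincar\'e polynomial of $\mathcal T$ agrees with $(1+z)^g/(1-z)$ up to degree $k$.
\item For $L\in P$, the real locus of the moduli space with fixed determinant $L$ has the homotopy $k$-type of $\RP^\infty$.
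\end{enumerate}
\end{theorem}

The statement is suggested by genus $1$, where $\NN(r,d)$ is a projective bundle over $\Pic_d(X)$ with fibres of dimension $\gcd(r,d)-1$. That example also suggests a bound linear in $k$. For $g\geq2$, such a bound holds rationally and fails integrally (see Section \ref{sec:range}).

\begin{theorem}\label{range}
Fix $(X,\si)$, the slope $d/r$, and one of the two families $\MD$, $\NN$.
\begin{enumerate}
\item If $\gcd(r,d)\geq22k+27$, every component of the real locus has rational Betti numbers $b_i=\binom gi$ for $i\leq k$.
\item Let $e(k)$ be the least positive integer such that the conclusion of Theorem \ref{main} holds whenever $\gcd(r,d)\geq e(k)$. There is $\lambda>1$ such that $\lambda^k\leq e(k)\leq2^{k+5}$ for all large $k$.
\end{enumerate}
\end{theorem}

We do not determine the best base of the exponential. For $k=1$ and curves with real points, we can treat every value of $\gcd(r,d)$ (see Section \ref{sec:pi1}).

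\begin{theorem}\label{pi1}
Assume that $n>0$, $r\geq3$ and $(g,r)\neq(2,3)$. The fundamental group of every component of $\R\MD(r,d)$ and of $\R\NN(r,d)$ is
$$\Z^g\times(\Z/2)^n\ \text{ if }\gcd(r,d)=1,\qquad \Z^g\times\Z/2\ \text{ if }\gcd(r,d)>1.$$
\end{theorem}

The coprime case for vector bundles is known \cite{BHH,Ba1} and is included for comparison.

\subsection{Character varieties and $K$-theory}
By \cite[\S4]{SS1}, the space $\R\MD(r,d)$ is homeomorphic to the fixed set of each of the involutions $[\rho]\mapsto[\ov{\rho\circ\si_*}]$ and $[\rho]\mapsto[{}^t(\rho\circ\si_*)^{-1}]$ of the Betti moduli space. Our theorems therefore describe these two branes too.

\smallskip

The proofs take place mostly on the Betti side. Their closest precedent is Ramras's theorem that $\operatorname{colim}_r\NN(r,0)$ is homotopy equivalent to $\Sym^\infty X$ \cite{Ra}. It rests on Lawson's description of the group-completed moduli space as the cofibre of the Bott map in deformation $K$-theory \cite{La}, and we follow their idea of comparing with topological $K$-theory. The real locus is covered by neither the real nor the quaternionic moduli stack, so we need three $K$-theories and three kinds of Bott maps. The use of bar constructions and indecomposables to obtain stable ranges is taken from \cite{GKR}. The comparison between the rank and symmetric power filtrations in Section \ref{sec:range} is in the spirit of \cite{AL}.

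\section{Real points of moduli spaces and moduli stacks}

\subsection{Direct sums}
Fix coprime integers $r_0>0$ and $d_0$, and put $\mu=d_0/r_0$. An object of rank $er_0$ and degree $ed_0$ is said to have \emph{weight} $e$. We treat both families at once: $M_e$ denotes either $\MD(er_0,ed_0)$ throughout, or $\NN(er_0,ed_0)$ throughout. It is irreducible \cite{Si}. We put $T_e=\R M_e$. Direct sum, written $+$, makes $M=\bigsqcup_{e\geq0}M_e$ and $T=\bigsqcup_{e\geq0}T_e$ into commutative monoids. The \emph{norm} $\nu(W)=W+\si W$ is a morphism $M\to T$, and we denote its image by $T^0$.

\smallskip

Let $S^\C_e\subset M_e$ be the stable locus. Its real part is the disjoint union of two open and closed subsets $S_e^\R$ and $S^\H_e$, whose points admit a real, respectively quaternionic, structure \cite{Sch,SS1}. As an abstract monoid, $T$ is free on its \emph{atoms}: the points of the $S^\R_e$ and $S^\H_e$, and the norms of non-invariant stable objects. The points admitting a real structure form the submonoid $T^\R$ in which quaternionic atoms have even multiplicity, and similarly for $T^\H$. Thus
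$$T=T^\R+T^\H,\qquad T^\R\cap T^\H=T^0.$$
We also put $T^\C=M$. Finally, we fix $W_0\in M_1$ and set $t=\nu(W_0)\in T_2$. \emph{Stabilisation} means adding $t$.

\subsection{Real and quaternionic local systems}
Choose $x\in X\setminus\R X$ and put $X'=X\setminus\{x,\si x\}$. The orbifold fundamental group of $X'/\si$ acts on $\C$ through complex conjugation. Let $\Lambda$ be the resulting skew group algebra, modulo the relation that a small positive loop around $x$ equals $\exp(\pi i\mu)$. As an $\R$-algebra it has generators $z_1,\dots,z_m$, namely $i$ and finitely many group elements.

For $\D\in\{\R,\C,\H\}$, a \emph{$\D$-object} is a finite-dimensional right $\D$-vector space with a $\D$-linear action of $\Lambda$. A $\C$-object is the same as a local system on $X'$ with monodromy $\exp(\pi i\mu)$ at both punctures. Equivalently, it is a bundle of slope $\mu$ on $X$ with a logarithmic connection of residue $-\mu/2$ at $x$ and $\si x$. For $\D=\R$ or $\H$, it carries in addition a real or quaternionic structure.

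\smallskip

An object with an inner product is \emph{balanced} if $\sum[z_j,z_j^*]=0$. When working with $\NN$, we further require the $z_j$ to be isometries. Taking traces shows that the orthogonal complement of a subobject is then a subobject. So balanced objects are semisimple, and their sums and summands are balanced. Let $Y^\D_e$ be the real algebraic set of balanced objects of weight $e$ on a standard space, with its action of the compact group $U$ of $\D$-linear isometries.

In the Higgs case, $Y_e^\D$ is an equivariant deformation retract of the variety of all $\D$-objects, and $Y^\D_e/U$ is the space of closed orbits \cite{RS}. The nonabelian Hodge and Narasimhan--Seshadri correspondences commute with sums and with $\si$ (see \cite{Si,SS1}); one passes from projectively flat connections on $X$ to flat ones on $X'$ by adding a fixed scalar $1$-form. Hence $Y^\D_e/U=T^\D_e$ in both cases. The homotopy type of the moduli stack is
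$$B^\D_e=EU\times_UY^\D_e,$$
and direct sum makes $B^\D=\bigsqcup_eB^\D_e$ an $E_\infty$-monoid.

\begin{remark}\label{trunc}
The condition $\max_j\|z_j\|\leq R$ is preserved by sums, summands and $\si$, and it cuts out compact subsets of all the spaces above. By semialgebraic triviality, in any finite range of weights it does not change their homotopy types once $R$ is large. We impose it, without changing notation, whenever we use compact supports or one-point compactifications.
\end{remark}

\subsection{Comparison with topological $K$-theory}
Let $\K^\D_\tp$ be the periodic spectrum of Real \cite{At}, complex or Quaternionic $K$-theory of $(X,\si)$. Let $\Omega^\D_e$ be the union of the components of $\Omega^\infty\K^\D_\tp$ of rank $er_0$ and degree $ed_0$. As usual, a map is $m$-connected if it is bijective on $\pi_i$ for $i<m$ and onto for $i=m$.

\begin{prop}\label{stack}
Let $r=er_0\geq2$ and $c=(g-1)(r-1)$. The forgetful map $B^\D_e\to\Omega^\D_e$ is $\min(c-1,r-1)$-connected.
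\end{prop}

\begin{proof}
We take $\D=\R$ or $\H$; for $\D=\C$, use complex points throughout. Removing a closed subvariety of codimension $\geq c$ from a smooth variety over $\R$ gives a $(c-1)$-connected inclusion on real points. We use this repeatedly.

\smallskip

\textbf{Step 1.} The stack of holomorphic bundles with a $\D$-structure has the homotopy type of the classifying space of topological ones, since compatible Dolbeault operators form an affine space. The map from this classifying space to $\Omega_e^\D$ is $(r-1)$-connected by obstruction theory. Indeed, over $\R X$ the maps $BO(r)\to BO$ and $BSp(r/2)\to BSp$ are $r$-connected, and elsewhere $BU(r)\to BU$ is $(2r+1)$-connected. By Riemann--Roch, the bundles having a subbundle of rank $r'$ and slope $\geq\mu$ have codimension at least $(g-1)r'(r-r')\geq c$. So the required estimate holds for the stacks of stable and of semistable bundles. The Yang--Mills flow retracts the latter onto the unitary objects \cite{LS}, which settles the case of $\NN$.

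\smallskip

\textbf{Step 2.} We prove the estimate for the stack of irreducible connections, which is smooth of dimension $2r^2(g-1)+1$. The connections on a bundle $E$ form an affine space of dimension $r^2(g-1)+\dim\End E$, or the empty set. Over the locus where $\End E=\C$ they form an affine bundle.

For $u\in\End E$, let $\rho_1,\dots,\rho_l$ be the ranks of the non-zero quotients $\ker(u-a)^j/\ker(u-a)^{j-1}$, with $a\in\C$ and $j\geq1$. The stack of pairs $(E,u)$ with given ranks and given eigenvalues has dimension $(g-1)\sum\rho_j^2$, by \cite[Proposition~3.1]{Schi} applied to each generalised eigenspace. If $u$ is not scalar, then $2\leq l\leq r$, so
\begin{equation}\label{pairs}
\dim\{(E,u):u\notin\C\}\leq r^2(g-1)-2c+r\leq r^2(g-1)+1-c.
\end{equation}
Hence the connections on bundles with $\End E\neq\C$ have codimension $\geq c$. With Step 1, the connections on non-stable bundles have codimension $\geq c$, and the estimate follows. Reducible connections also have codimension $\geq c$, because their bundles are not stable.

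\smallskip

\textbf{Step 3.} It remains to see that the inclusion of the irreducible connections among all connections is $(c-1)$-connected on real points. It suffices to prove this over each member of a basis of open sets of $T_e^\D$ \cite{DI}.

Let $E$ be a semisimple $\D$-object, with underlying local system $\bigoplus E_i^{m_i}$. Put $H=\prod GL_{m_i}(\C)$ and $V=H^1(X,\mathcal End\,E)$, where $\mathcal End\,E$ is a local system on all of $X$. Both have real structures. Over a neighbourhood of $E$ in the coarse space, the stack is $[\mathcal C/H]$, with $\mathcal C=\{v\in V:[v,v]=0\}$ \cite{GM}. This model respects the real structures. Indeed, for a harmonic metric, the K\"ahler identities show that the Kuranishi solutions have the form $v+\nabla^cf$, so the obstruction map is exactly $[v,v]$. The construction commutes with all unitary and anti-unitary symmetries of $E$, and it extends equivariantly to saturated neighbourhoods \cite{Sn}. These can be taken star-shaped. So we must show that the irreducible part of $\mathcal C(\R)$ is $(c-2)$-connected.

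The image $W$ of $H^0(X,\mathcal End\,E\otimes\Omega^1_X)$ in $V$ is real and $H$-invariant, and it is Lagrangian by Serre duality. Choosing a Lagrangian complement with the same properties gives
$$\mathcal C=\{(y,\xi)\in W\oplus W^*:\xi(\mathfrak h\cdot y)=0\}.$$
The module $W$ is the sum of $a_{ij}$ copies of $\mathrm{Hom}(\C^{m_i},\C^{m_j})$ for each $i,j$, where
$$a_{ij}+a_{ji}=(2g-2)\,\mathrm{rk}E_i\,\mathrm{rk}E_j+2\delta_{ij}.$$
For $u\in\mathfrak h$, the Jordan normal form therefore gives $\dim W^u-\dim\mathfrak h^u=(g-1)\sum\rho_j^2$. So \eqref{pairs} also holds for the stack of pairs $(y,u)$ with $u\cdot y=0$.

Let $W'\subset W$ be the locus with scalar stabiliser, and let $\mathcal C'\to W'$ be its preimage, a vector bundle. As in Step 2, $W\setminus W'$ and $\mathcal C\setminus\mathcal C'$ have codimension $\geq c$. In particular $\mathcal C'(\R)$ is $(c-2)$-connected. Now $\mathcal C'$ and the irreducible part of $\mathcal C$ are both smooth, and their intersection has complement of codimension $\geq c$ in each. This completes the proof.
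\end{proof}

It follows that
\begin{equation}\label{stab}
B^\D_e\longrightarrow B^\D_{e+2}\ \text{ is $(e-2)$-connected for }e\geq2,
\end{equation}
and that $\pi_0B^\D$ becomes a group when $t$ is inverted. Let $\K^\D$ be the connective spectrum associated with $B^\D$ \cite{Se1}. By the group completion theorem,
\begin{equation}\label{QL}
\pi_i\K^\D\longrightarrow\pi_i\K^\D_\tp\ \text{ is bijective for $i\geq1$ and injective for $i=0$.}
\end{equation}
The image of $\pi_0\K^\D$ consists of the classes whose rank and degree lie in $\Z(r_0,d_0)$.

\section{Stabilisation of the real locus}

Let $T_\infty$ be the telescope of $T$ under stabilisation. As $T=T^\R+T^\H$, the monoid $\pi_0T_\infty$ is a group. So $T_\infty$ is the group completion of $T$, and it has the homotopy type of a simplicial abelian group.

\subsection{Paths and loops}

\begin{lem}\label{loops}
The map $T_{e-2}\to T_e$ is $0$-connected for $e\geq7$ and $1$-connected for $e\geq9$. For $e\geq23$, the components of $T_e$ have abelian fundamental groups.
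\end{lem}

\begin{proof}
By \eqref{stab} and path lifting for compact group actions, $T^\D_{a-2}\to T^\D_a$ is $0$-connected for $a\geq4$ and $1$-connected for $a\geq5$. Write a point of $T_e$ as $E'+E''$ with $E'\in T^\R$ and $E''\in T^\H$, and call these its sides. If $e\geq7$, one side has weight $\geq4$. This gives the first claim.

Let $e\geq9$ and take a semialgebraic path with ends in $t+T_{e-2}$. It is a concatenation of segments, each of which lifts to some $T^\R_a\times T^\H_b$. By inserting constant segments we may assume that the heavier side contains $t$ at both ends of the path, and that at each junction the two lifts are
$$(E'+\nu(W),E'')\quad\text{and}\quad(E',\nu(W)+E'').$$
At each junction, insert a path followed by its inverse, along which $(E',W,E'')$ moves in $T^\R\times M\times T^\H$. We can reach a triple in which $W$ is zero or contains $W_0$, and each of $E'$, $E''$ contains $t$ if its weight is at least $4$. Now the heavier side of every segment has weight $\geq5$ and contains $t$ at both ends. So every segment can be pushed into $t+T_{e-2}$, keeping its ends fixed.

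Let $e\geq23$. A given component of $T_e$ contains a point $E+mt$ with $E\in T_a$ and $a\in\{7,8\}$. Since $\pi_0T_j$ has its stable value for $j\geq7$, there is $F\in T_{e-2a}$ with $E+F$ in the component of $mt$. The map $T_a\times T_a\to T_e$, $(u,v)\mapsto u+v+F$, based at $(E,E)$, is then onto on $\pi_1$ on each factor separately. The images of the two factors commute.
\end{proof}

\subsection{Bar constructions}\label{sec:bar}
Let $\B$ be one of our monoids, and let $\B^{(k)}_e$ be the $e$-th quotient of the filtration of its $k$-fold bar construction by weight. We use the configuration models of \cite{Se1,Se2}.
\begin{itemize}
\item For $\B=T$, $T^\D$ or $T^0$, it is the one-point compactification of the space of finite configurations in $\R^k$ labelled by elements of $\B$ of total weight $e$. Labels add when points collide.
\item For $\B=B^\D$, take the space of points of $Y_e^\D$ equipped with $k$ commuting self-adjoint endomorphisms, and form the based Borel construction of its one-point compactification. The configuration is the joint spectrum.
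\end{itemize}
Sorting by the last coordinate presents $\B^{(k+1)}$ as the bar construction of $\B^{(k)}$. Homology of these based spaces is always reduced.

\smallskip

Let $\F$ be an algebraically closed field and let $\chi:\pi_1T_\infty\to\F^*$ be a character. Let $G_\bullet$ be the degreewise group completion of the singular complex of $T$. As $\F^*$ is divisible, $\chi$ extends to a homomorphism $G_1/\partial G_2\to\F^*$. This cocycle defines a rank one local system $\LL$ on $T$ with monodromy $\chi$, together with associative and commutative isomorphisms $\LL_{E+E'}\simeq\LL_E\otimes\LL_{E'}$. The shuffle product makes $A=C_*(T;\LL)$ a commutative differential graded algebra, and
$$H_*(T^{(1)};\LL)=\Tor^A_*(\F,\F).$$
We also write $\LL$ for its pullbacks to the $B^\D$ and, by $\nu$, to $M$.

\begin{lem}\label{alg}
Let $A$ be a commutative differential graded algebra over a field $\F$, in non-negative degrees and weights, with weight $0$ part $\F$. Let $t$ be a cycle of degree $0$ and weight $2$, and let $\bar A$ be the cone of multiplication by $t$. Denote by $w_i$ and $f_j$ the suprema of the weights in $H_i(\bar A)$ and in $\Tor_j^A(\F,\F)$, with $j$ the total degree. Then
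\begin{enumerate}
\item $f_j\leq j\max\big(2,\ w_0,\ w_1/2,\ \dots,\ w_{j-1}/j\big)$,
\item $w_i\leq w_0+\max\big(2,\ \max_{q<i}(w_q+f_{i+1-q})\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Koszul complex $\bar A$ is an algebra, and $\F\otimes^L_A\bar A$ has two homology classes, of degree and weight $(0,0)$ and $(1,2)$. Compute
$$\F\otimes^L_A\F=(\F\otimes^L_A\bar A)\otimes^L_{\bar A}\F$$
by the bar spectral sequence. A letter from $H_i(\bar A)$ contributes $i+1$ to the degree and at most $w_i$ to the weight. This gives (1).

For (2), use the spectral sequence $\Tor^A_p(H_q\bar A,\F)\Rightarrow H_{p+q}(\bar A\otimes^L_A\F)$. Filtering $H_q\bar A$ by weight shows that the $(p,q)$ term has weights $\leq w_q+f_p$. The $(0,i)$ term receives differentials only from the terms $(i+1-q,q)$ with $q<i$. So $H_i\bar A$ is generated as an $H_0\bar A$-module in weights bounded by the maximum in (2).
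\end{proof}

By \eqref{stab}, the algebra $H_*(B^\D;\LL)$ with zero differential has $w_i\leq i+4$. Lemma \ref{alg}(1) and the bar spectral sequence give
\begin{equation}\label{line}
H_j\big((B^\D)^{(1)}_e;\LL\big)=0\quad\text{for }e>4j.
\end{equation}

\subsection{Cohomology of the stable locus}

\begin{lem}\label{simples}
For every $\LL$ as above and every $e>2^{i+2}$, we have
$$H^i_c(S^\D_e;\LL)=0\quad(\D=\R,\C,\H),\qquad H_i(T_e^{(1)};\LL)=0.$$
\end{lem}

\begin{proof}
We use induction on $e$, for all $\LL$ at once. Stratify $T_e$ and $T_e^\D$ by prescribing the type, weight and multiplicity of each simple summand (each atom, for $T_e$). A stratum $\Sigma$ has a finite Galois cover $\tilde\Sigma$, obtained by ordering the distinct summands and choosing one member of each pair $\{V,\si V\}$ that forms a summand. We first prove the following.

\smallskip

$(*)$ \emph{Suppose that the points of $\Sigma$ have a stable constituent of weight $w>2^{j+2}$, and that the first assertion holds in weight $w$. Then $H_c^{\leq j}(\Sigma;\LL\otimes\mathcal F)=0$ for every local system $\mathcal F$ which is constant on $\tilde\Sigma$.}

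\smallskip

The space $\tilde\Sigma$ is the complement of the diagonals $V_a=V_b$ (and, where relevant, $V_a=\si V_b$) in a product of spaces $S^\D_v$ and $S^\C_v\setminus(S^\R_v\cup S^\H_v)$. On it, $\LL$ is an exterior product of powers of $\LL$. The factor of weight $w$ has $H_c^{\leq j}=0$, by assumption and the exact sequence of a closed subset. By K\"unneth, so does the whole product. The diagonals are stratified by spaces like $\tilde\Sigma$ with fewer factors, one of which still has weight $w$. By induction on the number of factors, $H^{\leq j}_c(\tilde\Sigma;\LL)=0$. The spectral sequence of the covering gives $(*)$.

\smallskip

Now consider the space of pairs $(E,a)$, with $E\in Y^\D_e$ and $a$ a self-adjoint endomorphism. Since $e>2^{i+2}\geq4(i+1)$, its $U$-equivariant compactly supported cohomology vanishes in degrees $\leq i+1$ by \eqref{line}. Project it to $T^\D_e$. The fibre over $E$ contributes the cohomology of the Thom space, over $B\Aut(E)$, of the vector space of self-adjoint endomorphisms of $E$. If $E$ has $\ell$ simple summands, counted with multiplicity, this vanishes in degrees $<\ell$. Along a stratum these groups form local systems. They are constant on $\tilde\Sigma$, because there the monodromy acts by inner automorphisms.

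Let $\Sigma\neq S^\D_e$. Its points have a stable constituent of weight $w$ with
$$e>w\geq e/2\ell>2^{i-\ell+2},$$
since $2\ell\leq2^\ell$. By $(*)$ and the Leray spectral sequence, $\Sigma$ contributes nothing in degrees $\leq i$. These strata form a closed set, so the part over the open stratum $S^\D_e$ has no cohomology in degrees $\leq i+1$. Over $S_e^\D$ the endomorphism $a$ is a real scalar. Hence the lowest non-zero group $H^j_c(S^\D_e;\LL)$ survives in the Leray spectral sequence, in degree $j+1$. We conclude that $j>i$.

\smallskip

For the second assertion, project the configuration space to $T_e$. The fibre over a sum of atoms $\sum m_aV_a$ is $\prod\Sym^{m_a}\R$. It is $\R^\ell$ if all $m_a=1$, and otherwise it has no compactly supported cohomology. Every stratum has a constituent of weight $\geq e/2\ell$, so $(*)$ applies as before.
\end{proof}

\begin{theorem}\label{stability}
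If $i\geq2$ and $e\geq2^{i+4}$, the map $T_e\to T_{e+2}$ is $i$-connected.
\end{theorem}

\begin{proof}
Take $A=C_*(T;\LL)$. Lemma \ref{loops} gives $w_0\leq6$, and Lemma \ref{simples} gives $f_j\leq2^{j+2}$. We claim that $w_j\leq2^{j+3}+6(j+1)$ for $j\geq1$. In Lemma \ref{alg}(2), the term $q=0$ gives at most $2^{j+3}+12$. By induction, a term with $0<q<j$ gives at most $2^{q+3}+2^{j+3-q}+6(q+2)$. This proves the claim.

Hence $w_j\leq2^{j+4}$, and $H_{\leq i}(T_{e+2},T_e;\LL)=0$ for all $\F$ and $\chi$. With trivial $\chi$ and Lemma \ref{loops}, this shows that stabilisation is bijective on $\pi_0$ and $\pi_1$ from weight $64$ on. Put $\Pi=\pi_1T_\infty$. The relative chains of the universal covers form a finite complex of free $\Z[\Pi]$-modules. Its lowest non-zero homology group stays non-zero over some residue field of $\Z[\Pi]$, so it lies in degree $>i$. The relative Hurewicz theorem completes the proof.
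\end{proof}

\section{Homotopy groups of the real locus}

\subsection{Cells of simple objects}
A \emph{support} is a set $Z$ of isomorphism classes of simple $\R$-objects, of bounded weight, such that the objects with all simple summands in $Z$ form a compact semialgebraic subset of each $Y^\R_e$. A $\D$-object is supported in $Z$ if its underlying $\R$-object is. Each of our monoids $\B$ thus has a submonoid $\B(Z)$, whose spectrum we denote by $h(Z)$.

Every support has a filtration by supports $Z^0\subset Z^1\subset\cdots$ such that $Z^j\setminus Z^{j-1}$ is a finite union of open $j$-cells, each with a \emph{characteristic family}. By this we mean a continuous family of balanced $\R$-objects over the simplex $\Delta^j$, whose boundary is supported in $Z^{j-1}$, and whose interior parameterises the cell and has a fixed endomorphism algebra. According as this algebra is $\R$, $\H$ or $\C$, we call the cell real, quaternionic or complex.

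To build the filtration, use descending induction on the weight. Triangulate $T^\R_e(Z)$ compatibly with the strata and with the sets of summands of boundary points of the cells already built. For a $j$-cell these sets are semialgebraic of dimension $<j$, so they lie in the $(j-1)$-skeleton. After subdivision, each closed simplex lifts to $Y^\R_e$ with constant stabiliser over its interior \cite{PS}. The simplices of simple objects are the new cells.

\begin{lem}\label{cells}
For a cell $\tau$, let $h(\tau)$ be the value of $h$ on one simple object of $\tau$. The characteristic families induce an equivalence
$$\textstyle\bigvee_{\dim\tau=j}\Sigma^jh(\tau)\simeq h(Z^j)/h(Z^{j-1}),$$
and likewise on each quotient of the filtration by weight.
\end{lem}

\begin{proof}
For $J=\Delta^j$ or $\partial\Delta^j$, consider the monoid of finite configurations in $J$ labelled by multiplicity spaces (by multiplicities, for the coarse monoids). Its spectrum is $J_+\wedge h(\tau)$ by the theorems of Segal \cite{Se2} and Dold--Thom. Tensoring with the characteristic family maps this monoid to $\B(Z^j)$, respectively $\B(Z^{j-1})$. This defines the map.

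To see that it is a homology equivalence, partition $\B(Z^j)_e^{(k)}\setminus\B(Z^{j-1})^{(k)}_e$ according to the number of isotypic components of the total label. Where there are at least two, their configurations can be translated independently. The fibres over the coarse space then split off $\R^{2k}$, so this part has no compactly supported cohomology below degree $2k$. In the remaining part all labels are multiples of one object of an open $j$-cell. The same partition applies to the source, and the characteristic families identify the two remaining parts. Let $k$ tend to infinity.
\end{proof}

The spectra $h(\tau)$ for the stacks are as follows.
$$\begin{array}{c|ccc}
 &\text{real cell}&\text{quaternionic cell}&\text{complex cell}\\\hline
B^\R& ko& ksp& ku\\
B^\C& ku& ku& ku\vee ku\\
B^\H& ksp& ko& ku
\end{array}$$
Choose an exhausting sequence of supports $Z_1\subset Z_2\subset\cdots$, with $Z_a^j\subset Z_{a+1}^j$. In the colimit, Lemma \ref{cells} gives for each $\B$ a first quadrant spectral sequence converging to the homotopy groups of its spectrum. Its term $E^1_{j,q}$ is a colimit of the groups $\bigoplus_{\dim\tau=j}\pi_qh(\tau)$.

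Let $C$ be the row $q=0$ for $B^\C$, which is also the only row for $M$. It is a chain complex with an involution $\si$. A real or quaternionic cell contributes $\Z$, and a complex cell contributes $\Z[\si]$. So $\ker(1+\si)=(1-\si)C$, and we denote this subcomplex by $C^-$. The only row for $T$ is the invariant subcomplex $C^\si$, so
\begin{equation}\label{piT}
\pi_iT_\infty=H_i(C^\si).
\end{equation}
The rows $q=0$ for $B^\R$ and $B^\H$ are the subcomplexes $C^\R,C^\H\subset C^\si$ of chains with even coefficients on quaternionic, respectively real, cells. With $C^0=(1+\si)C$, we get exact sequences
\begin{gather}
0\to C^\si\to C\xrightarrow{1-\si}C^-\to0,\qquad 0\to C^-\to C\xrightarrow{1+\si}C^0\to0,\label{ses}\\
0\to C^0\to C^\R\oplus C^\H\to C^\si\to0.\label{MV}
\end{gather}

\subsection{Bott maps}

\begin{lem}\label{bott}
\begin{enumerate}
\item The determinant identifies $H_1C$ with $H_1(\Pic_0(X);\Z)$. Moreover $H_2C\simeq\Z$ with $\si$ acting by $-1$, and $H_iC=0$ for $i\geq3$.
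\item $H_iC^\R=H_iC^\H=0$ for $i\geq2$.
\item $H_iC^\si=0$ for large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the maps
$$\beta:\Sigma^2\K^\C\to\K^\C,\qquad\alpha:\Sigma^2\K^\D\to\K^\C/\K^\D\ \ (\D=\R,\H),\qquad\gamma:\Sigma^4\K^\H\to\K^\R.$$
Here $\beta$ and $\gamma$ are the products with the reduced complex and quaternionic Hopf bundles on $S^2$ and $S^4$. The map $\alpha$ is the product with the Hopf bundle on a hemisphere of $\C\mathbf P^1$, with its real structure along $\RP^1$. Being tensor products, these maps are natural in the support and commute with the maps to $\K^\D_\tp$. In periodic $K$-theory all three are equivalences, by Bott periodicity \cite{At,Ka}. For $\alpha$, this is the equivalence of $KO$-modules $\Sigma^2KO\simeq KU/KO$.

\smallskip

(1) This is the argument of \cite{La,Ra}. On a cell, the cofibre of $\beta$ has homotopy only in degree $0$. So the homotopy groups of the global cofibre are the $H_iC$. By \eqref{QL}, we get $H_1C=K^{-1}(X)=H^1(X;\Z)$, $H_2C=\beta K^0(X)/\beta\Z(r_0,d_0)$, and nothing above. The involution fixes $K^0(X)=\Z^2$ and changes the sign of $\beta$.

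\smallskip

(2) On a cell, $\alpha$ is bijective on $\pi_i$ for $i\geq1$, because $\pi_{-1}$ of $KO$, $KU$ and $KSp$ vanishes. So the cofibre of $\alpha$ has a single row, namely $C/C^\D$. By \eqref{QL} and the five lemma, $\alpha$ is globally bijective on $\pi_i$ for $i\geq3$ and injective for $i=2$. Hence $H_i(C/C^\D)=0$ for $i\geq3$, and $H_iC^\D\to H_iC$ is injective for $i\geq2$. Its image is $\si$-invariant, so it is zero by (1).

\smallskip

(3) On a cell, $\gamma$ is the $3$-connected cover. So the spectral sequence of its cofibre consists of the rows $q=0,1,2,3$ for $B^\R$. Row $0$ is $C^\R$ and row $3$ vanishes. Multiplication by $\eta$ maps row $0$ onto row $1$, with kernel $C^0$. The Bott map $\beta$, followed by restriction of scalars, maps $C$ onto row $2$. On the three types of cells this map is $\Z\to\Z/2$, $\Z\to0$ and $(a,b)\mapsto a-b$, so its kernel is $C^\H$.

Rows $0$ and $2$ have bounded homology by (1) and (2). The abutment is bounded by \eqref{QL}. Therefore row $1$, which is $C^\R/C^0=C^\si/C^\H$, has bounded homology. We conclude by (2).
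\end{proof}

\subsection{The stable real locus}\label{sec:proof}

\begin{theorem}\label{limit}
We have $\pi_iT_\infty=0$ for $i\geq2$, and the determinant gives an exact sequence
$$0\to\Z/2\to\pi_1T_\infty\to\pi_1\R\Pic_0(X)\to0.$$
\end{theorem}

\begin{proof}
Let $i\geq2$. The map $H_iC^\si\to H_iC$ is zero by Lemma \ref{bott}(1). Using Lemma \ref{bott}(1) and (2), the sequences \eqref{ses} and \eqref{MV} give
$$H_iC^\si\simeq H_{i+1}C^-\simeq H_{i+2}C^0\simeq H_{i+3}C^\si.$$
These groups are thus $3$-periodic in $i$, and Lemma \ref{bott}(3) forces them to vanish. By \eqref{MV}, we also have $H_iC^0=0$ for $i\geq2$. So $H_2C^-\to H_2C$ is bijective and $H_1C^-\to H_1C$ is injective. As $1-\si$ acts on $H_2C$ by $2$, the first sequence in \eqref{ses} yields
$$\Z\xrightarrow{\,2\,}\Z\to H_1C^\si\to(H_1C)^\si\to0.$$
Finally $(H_1C)^\si=\pi_1\R\Pic_0(X)\simeq\Z^g$, and we apply \eqref{piT}.
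\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $e=\gcd(r,d)$. By Theorem \ref{stability} with $i=k+1$, the map from $\mathcal T$ to a component of $T_\infty$ is bijective on $\pi_j$ for $j\leq k$. The sequence in Theorem \ref{limit} splits. Let $\theta$ classify a retraction $\pi_1\mathcal T\to\Z/2$. Then $(\det,\theta)$ is $(k+1)$-connected, which gives (1) and (2).

Tensoring with real line bundles close to $\mathcal O_X$ shows that $\det:\mathcal T\to P$ is a fibre bundle. By \cite{SS2}, $\mathcal T$ is the only component over $P$. So the fibre is the real locus with determinant $L$, multiplied in the Higgs case by the real vector space of traces. The homotopy exact sequence gives (3).
\end{proof}

\subsection{Fundamental groups in every degree}\label{sec:pi1}
In this subsection $n>0$. Quaternionic bundles then have even rank and degree, hence even weight, and they have one topological type. Real bundles are classified topologically by their rank, their degree $d$, and Stiefel--Whitney numbers $s_1,\dots,s_n$ with $\sum s_j\equiv d\pmod 2$ \cite{BHH}.

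\begin{lem}\label{realpart}
The pair $(T_e,T^\R_e)$ is $1$-connected for every $e$.
\end{lem}

\begin{proof}
A point of $T$ is uniquely the sum of a point of $T^\R$ and of distinct quaternionic atoms. Filter $T_e$ by the total weight $b$ of the latter. Step $b$ attaches $T^\R_{e-b}\times T^\H_b$ along $T^\R_{e-b}\times T'_b$, where
$$T'_b=\textstyle\bigcup_{a\geq1}\big(\nu(M_a)+T^\H_{b-2a}\big).$$
It suffices to show that, for even $b\geq2$, the space $T^\H_b$ is connected and $\nu:\pi_1M_{b/2}\to\pi_1T^\H_b$ is onto. Indeed $T'_b$ is then connected, and $(T^\H_b,T'_b)$ is $1$-connected.

If $br_0\geq4$, the map $B^\H_b\to\Omega^\H_b$ is $2$-connected by Proposition \ref{stack}. Let $br_0=2$. There are no quaternionic line bundles, so every quaternionic bundle of rank $2$ is semistable. The obstruction theory in Step 1 of Proposition \ref{stack}, now for $Sp(1)$ and $U(2)$, gives the same conclusion for $\NN$. The Higgs case reduces to that of $\NN$. Indeed, $T^\H_b$ is a closed semialgebraic subset of $\MD$, stable under positive scaling of the Higgs field. As the Hitchin map is proper, it has the homotopy type of its nilpotent part. A nilpotent Higgs field vanishes here, since otherwise its kernel would be a quaternionic line bundle.

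It remains to see that the two maps
$$\pi_1B^\C_{b/2}\to K^{-1}(X)\to\pi_1\K^\H_\tp$$
are onto. The first is onto because stable bundles with fixed determinant form a connected space. As $SU$ and $Sp$ are $2$-connected, the determinant embeds $\pi_1\K^\H_\tp$ in the group of homotopy classes of equivariant maps $(X,\R X)\to(U(1),1)$. Poincar\'e duality identifies this group with $H_1(X/\si;\Z)$, and the second map with $H_1(X;\Z)\to H_1(X/\si;\Z)$. This is onto because $\si$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi1}]
The hypotheses make $B^\R_e\to\Omega^\R_e$ a $2$-connected map. So each component of $B^\R_e$ has fundamental group
$$KR^{-1}(X)\simeq(\Z^g\times\Z/2)\times(\Z/2)^n.$$
The first factor classifies equivariant maps $X\to U(1)$, and the second one classifies maps $\R X\to SO$ (compare \cite{BHH}). The automorphism $-1$ of a real bundle $E$ defines the class $\eta[E]\in KR^{-1}(X)$, which is killed by $2$. Its restriction to the $j$-th circle is $(\mathrm{rk}\,E,s_j)\in KO^{-1}(S^1)=(\Z/2)^2$.

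If $e=1$, the map $B^\R_1\to T_1$ is a fibration with fibre $B\{\pm1\}$. So $\pi_1T_1$ is the quotient of $KR^{-1}(X)$ by $\eta[E]$. This class is non-zero, because $r_0$ and $d_0$ are not both even.

Let $e\geq2$. Each component of $B^\R_e$ contains sums $E_1\oplus E_2$ where $E_1$ has weight $1$ and any prescribed topological type. The loop defined by the automorphism $(-1,1)$ has class $\eta[E_1]$ and is constant in $T_e$. The vectors $(r_0,s_1,\dots,s_n)$ so obtained form a non-trivial coset of a subgroup of order $2^{n-1}$ in $(\Z/2)^{n+1}$. So these classes generate a torsion subgroup of order at least $2^n$. By path lifting and Lemma \ref{realpart}, $KR^{-1}(X)\to\pi_1T_e$ is onto. Hence $\pi_1T_e$ is a quotient of $\Z^g\times\Z/2$.

Letting $e$ grow, we see that $KR^{-1}(X)\to\pi_1T_\infty$ is onto as well. So $\pi_1T_e$ maps onto $\pi_1T_\infty\simeq\Z^g\times\Z/2$. A surjective endomorphism of this group is bijective, and the theorem follows.
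\end{proof}

\section{The size of the stable range}\label{sec:range}

\subsection{Indecomposables}
In this section, homology has coefficients in $\Q$ or in $\F_p$ with $p$ odd, and a superscript $+$ denotes $\si$-invariants. Let $Q_e(\B)$ be the spectrum with $k$-th space $\B^{(k)}_e$. Its chains are the weight $e$ derived indecomposables of the $E_\infty$-algebra $C_*(\B)$ \cite{GKR}.

Suppose that $H_j\B^{(1)}$ has weights $\leq aj$ for all $j\leq i+1$. By the bar spectral sequence and induction on $k$, the same holds for $H_{j+k-1}\B^{(k)}$. Hence
\begin{equation}\label{Qline}
H_iQ_e(\B)=0\quad\text{for }e>a(i+1).
\end{equation}
By \eqref{line}, this applies to $B^\D$ with $a=4$.

\smallskip

The spectrum $G_m=Q_m(\mathbb N)$ is the $m$-th quotient of the symmetric power filtration of the sphere spectrum. It is rationally acyclic for $m>1$. By \cite{Na}, its mod $p$ homology vanishes unless $m$ is a power of $p$, and then it starts in degree $2m-2$. Moreover $H_*G_p$ has one class in each of the degrees $2j(p-1)$ and $2j(p-1)+1$, for $j\geq1$.

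Let $\B$ be $\bigsqcup BU(m)$, $\bigsqcup BSp(m)$ or $\bigsqcup BO(m)$, graded by $m$. Its homology is a polynomial algebra on even classes. The generators are a basis of $H_*BU(1)$ in the first case and of $H_*BSp(1)$ in the second. In the third case they are the point of $BO(1)$ and a basis of $H_{>0}BO(2)$. The Postnikov filtration of $C_*(\B)$ has this strictly commutative algebra as its associated graded. So there is a natural spectral sequence
\begin{equation}\label{poly}
\bigoplus_{v}\ \bigoplus_{m\cdot\mathrm{weight}(v)=e}H_{*-m\deg v}\,G_m\ \Longrightarrow\ H_*Q_e(\B),
\end{equation}
where $v$ runs over the generators. The terms with $\deg v>0$ compute the fibre of $Q_e(\B)\to G_e$.

\begin{lem}\label{transfer}
Let $e>8(i+1)$. Then $H_iQ_e(T)$ is zero for odd $e$, and it is isomorphic to $(H_iQ_{e/2}(M))^+$ for even $e$.
\end{lem}

\begin{proof}
We read terms of weight $e/2$ as zero when $e$ is odd. Let $\Delta^\D_e$ be the cofibre of $Q_e(B^\D)\to Q_e(T^\D)$. We claim that:
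\begin{enumerate}
\item[(a)] the norm induces $(H_*\Delta^\C_{e/2})^+\simeq H_*\Delta^\D_e$ for $\D=\R,\H$;
\item[(b)] the norm induces $(H_*Q_{e/2}(M))^+\simeq H_*Q_e(T^0)$;
\item[(c)] $Q_e(T)$ is the homotopy pushout of $Q_e(T^\R)\leftarrow Q_e(T^0)\to Q_e(T^\H)$.
\end{enumerate}
By Lemma \ref{cells}, it suffices to check these for a single simple object. There (b) is clear, and (c) holds because one of $T^\R$, $T^\H$ equals $T^0$ and the other equals $T$. In (a), for a complex cell, $\si$ exchanges two summands which both map isomorphically. For the other cells the norm is $BU(m)\to BSp(m)$ or $BU(m)\to BO(2m)$. The generator of $H_{2j}BU(1)$ has eigenvalue $(-1)^j$, and those with $j>0$ even map bijectively to the generators of positive degree of the target. Only odd $m$ contribute to \eqref{poly}, so (a) follows.

By \eqref{Qline}, the spectra $Q_e(B^\D)$ and $Q_{e/2}(B^\C)$ have no homology in degrees $\leq i$. So (a) and (b) show that both maps in (c) are homology isomorphisms in these degrees. The Mayer--Vietoris sequence gives the result.
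\end{proof}

Define $\bar Q_e$ like $Q_e(B^\C)$, using the Borel construction for $U$ modulo scalars. Define $\bar G_m$ in the same way from $Q_m(\bigsqcup BU)$. By the Leray spectral sequence with fibre $BU(1)$, this change does not affect the lowest degree of non-zero homology. So $H_i\bar Q_e=0$ for $e>4(i+1)$. By \eqref{poly}, $\bar G_m$ is acyclic when $G_m$ is, and it has no homology below degree $2m-2$.

Put $s_w=C_*(M_w,M_w\setminus S^\C_w)$. Filter the $\si$-equivariant map $\bar Q_e\to Q_e(M)$ by the largest weight of a stable constituent. As in Lemma \ref{cells}, only isotypic objects $V^{\oplus m}$ contribute. Modulo scalars these form the stack $S^\C_{e/m}\times BPU(m)$, since the projectivised multiplicity space is canonical. On chains, the graded pieces of the map are therefore
\begin{equation}\label{pieces}
s_{e/m}\otimes C_*\bar G_m\longrightarrow s_{e/m}\otimes C_*G_m\qquad(m\mid e).
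\end{equation}

\subsection{Rational homology}

\begin{proof}[Proof of Theorem \ref{range}(1)]
Rationally, only $m=1$ contributes to \eqref{pieces}. So $H_iQ_e(M)=0$ for $e>4(i+1)$, and Lemma \ref{transfer} gives $H_iQ_e(T)=0$ for $e>8(i+1)$. For $A=C_*(T;\Q)$, the algebra $\Tor^A(\Q,\Q)$ is free graded-commutative on the suspension of $H_*Q(T)$. Hence $f_j\leq8j$. As $w_0\leq6$, Lemma \ref{alg}(2) gives $w_i\leq22i+6$ by induction. So for $e\geq22k+27$ stabilisation is bijective on rational homology in degrees $\leq k$. We conclude by Theorem \ref{limit}.
\end{proof}

\subsection{Torsion}

\begin{lem}\label{Gp}
Let $p\geq5$. The involution acts by $+1$ on $H_{2p-2}\bar G_p\simeq\F_p$ and by $-1$ on $H_{2p+1}\bar G_p\simeq\F_p$.
\end{lem}

\begin{proof}
By \eqref{poly}, $Q_p(\bigsqcup BU)\to G_p$ is a homology isomorphism below degree $4p-2$. So up to degree $2p+1$, the abutment of
$$H_*\bar G_p\otimes H_*BU(1)\Longrightarrow H_*Q_p(\textstyle\bigsqcup BU)$$
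consists of two invariant classes, in degrees $2p-2$ and $2p-1$. This gives the first claim. It also forces $d^3:H_{2p+1}\bar G_p\to H_{2p-2}\bar G_p\otimes H_2BU(1)$ to be bijective, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(2)]
Let $q=2\dim_\C\NN(9r_0,9d_0)$. The fundamental class of this projective variety is non-zero in $H_q(s_9;\Q)$. This is clear for $\NN$. In the Higgs case the class is non-zero in $H_q(M_9;\Q)$, since $M_9$ is quasi-projective. It survives in $s_9$ because, on the Betti side, $M_9\setminus S_9^\C$ is affine of complex dimension $<q$.

Fix a prime $p>4q+24$, and let $q_0\leq q$ be the lowest degree in which $s_9$ has mod $p$ homology. Put
$$e_k=9p^k,\qquad q_k=q_0+k(2p-1).$$
For $k\geq1$ we have $e_k>4(q_k+7)$, so $\bar Q_{e_k}$ has no homology in degrees $\leq q_k+6$.

\smallskip

We show by induction that the homology of $s_{e_k}$ starts in degree $q_k$. For $e=e_k$, only $m=p^l$ contributes to \eqref{pieces}. By the inductive hypothesis, the terms with $l\geq2$ have no homology below degree
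$$q_{k-l}+2p^l-2\geq q_k+2p^2-4p\geq q_k+10.$$
The terms $l=0$ and $l=1$ must therefore cancel in $\bar Q_{e_k}$. That is, there are equivariant isomorphisms
$$H_j(s_{e_k})\simeq H_{j-1}(s_{e_{k-1}}\otimes C_*\bar G_p)\qquad(j\leq q_k+3).$$
By Lemma \ref{Gp}, this completes the induction. It also shows that, for $k\geq1$, the eigenvalue $-1$ occurs in $H_j(s_{e_k})$ for $j=q_k$ or $j=q_k+3$.

\smallskip

Let $k\geq2$. In degrees $\leq q_k+6$, the fibre of $\bar Q_{e_k}\to Q_{e_k}(M)$ has the homology of $s_{e_{k-1}}$ tensored with the fibre of $\bar G_p\to G_p$. Since $H_{2p+1}G_p=0$, the latter fibre has a class of eigenvalue $-1$ in degree $2p+1$. The product of two classes of eigenvalue $-1$ is a non-zero invariant class, in degree $q_k+2$ or $q_k+5$. Hence $(H_jQ_{e_k}(M))^+\neq0$ for some $j\leq q_k+6$. By Lemma \ref{transfer},
\begin{equation}\label{nonzero}
H_jQ_{2e_k}(T)\neq0\quad\text{for some }j\leq q_k+6.
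\end{equation}

Put $i=q_k+6$ and $a=\max(e(i),64)+2$. For $e\geq a-2$, the map $T_e\to T_{e+2}$ is bijective on $\pi_0$ and $\pi_1$, and the groups $\pi_2,\dots,\pi_i$ vanish on both sides. So it is $i$-connected, and $w_0,\dots,w_i\leq a$ for $A=C_*(T;\F_p)$. Lemma \ref{alg}(1), \eqref{Qline} and \eqref{nonzero} now give
$$a\geq\frac{18p^k}{q_k+7}.$$
As $q_k$ is linear in $k$ and $e(i)$ is non-decreasing in $i$, the lower bound holds for any $\lambda$ with $1<\lambda<p^{1/(2p-1)}$. The upper bound is Theorem \ref{main}.
\end{proof}

\end{document}
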